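\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newcommand{\ex}{{\rm ex}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{On the multicolor Tur\'an problem for expansions of color-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $r$-uniform \emph{expansion} $F^+$ of a graph $F$ is obtained by enlarging each edge with $r-2$ new vertices of its own.
Let $\ex_k(n,F^+)$ be the largest total number of edges in $k$ hypergraphs of uniformity $r$ on the same $n$ vertices that have no multicolored copy of $F^+$.
For cliques $F$, Zhao, Wang and Zhou determined this number for small $k$ and for large $k$, and conjectured that a single threshold separates the two constructions that arise.
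We prove their conjecture and locate the threshold.
More generally, for every $r\geq 3$, every color-critical graph $F$ with $\chi(F)>r$ and every $k$, we determine $\ex_k(n,F^+)$ and all extremal systems when $n\geq n_0(F,r)$.
The main ingredient is a sharp inequality for clique densities in weighted graphs.
\end{abstract}

\section{Introduction}

The \emph{Tur\'an number} $\ex(n,\mathcal F)$ of an $r$-uniform hypergraph (or \emph{$r$-graph}) $\mathcal F$ is the largest size of an $n$-vertex $r$-graph without a copy of $\mathcal F$.
For $r\geq 3$ it is known exactly in few cases, and expansions of graphs supply one of the main families of examples.
The \emph{expansion} $F^+$ of a graph $F$ is the $r$-graph obtained by adding $r-2$ new vertices to each edge of $F$, with disjoint sets used for different edges.
Let $T_r(n,q)$ be the $r$-graph whose $n$ vertices are split into $q$ almost equal parts, and whose edges are the $r$-sets with at most one vertex in each part.
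We write $t_r(n,q)$ for its number of edges.
For $q\geq r$, Mubayi \cite{Mub} proved that $\ex(n,K_{q+1}^+)=(1+o(1))t_r(n,q)$, and Pikhurko \cite{Pik} showed that $T_r(n,q)$ is the unique extremal $r$-graph for large $n$.
A graph is \emph{$(q+1)$-color-critical} if its chromatic number is $q+1$ and drops to $q$ when a suitable edge is deleted.
Alon and Pikhurko observed (see \cite{MV}) that the exact result holds for the expansions of all such graphs, in parallel with the theorem of Simonovits \cite{Sim} for $r=2$.

We study the multicolor version of this problem.
Let $\cH_1,\ldots,\cH_k$ be $r$-graphs, called \emph{colors}, on a common set of $n$ vertices.
A copy of $\mathcal F$ is \emph{multicolored} (or \emph{rainbow}) if its edges can be taken from pairwise distinct colors.
Let $\ex_k(n,\mathcal F)$ be the maximum of $\sum_i|\cH_i|$ over all systems without a multicolored copy of $\mathcal F$.
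Suppose that $F$ has $h$ edges and chromatic number $q+1$.
For $k<h$, all colors can be complete.
For $k\geq h$, two systems without a multicolored $F^+$ compete:
\begin{itemize}
\item[(i)] $h-1$ colors are complete and the others are empty;
\item[(ii)] all $k$ colors are equal to the same copy of $T_r(n,q)$.
\end{itemize}

For graphs, the problem is due to Keevash, Saks, Sudakov and Verstra\"ete \cite{KSSV}.
They conjectured that one of these two systems is extremal for every color-critical $F$ and large $n$, and they proved this for cliques and for $\chi(F)=3$.
Chakraborti, Kim, Lee, Liu and Seo \cite{CKLLS} settled the case $\chi(F)=4$ and a large class of graphs of higher chromatic number.
Li, Ma and Zheng \cite{LMZ} treated all color-critical graphs with $\chi(F)\geq 5$ in the range $k\geq\frac{2q}{q+1}(h-1)$.

For $r\geq 3$, Zhao, Wang and Zhou \cite{ZWZ} determined $\ex_k(n,K_\ell^+)$ for large $n$ when $k<(\ell^2-1)/2$ and when $k$ is at least a large constant $k_0(r,\ell)$.
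They left the intermediate values open and made a conjecture, which we state in our notation.\footnote{Their formulation also allows $\ell=r$. Then $K_\ell^+$ is $r$-partite and $T_r(n,\ell-1)$ has no edges. For $r$-partite forbidden $r$-graphs, (i) is optimal for every fixed $k\geq h$ and large $n$ by \cite{CGZ}.}

\begin{conjecture}[{\cite[Conjecture 6.1]{ZWZ}}]\label{conj}
Let $\ell>r\geq 3$.
There is a constant $k_1=k_1(r,\ell)\geq(\ell^2-1)/2$ such that, for sufficiently large $n$, the number $\ex_k(n,K_\ell^+)$ is attained by {\rm (i)} when $\binom{\ell}{2}\leq k<k_1$ and by {\rm (ii)} when $k\geq k_1$.
\end{conjecture}

More recently, Cheng, Gerbner and Zhang \cite{CGZ} proved that (ii) is optimal for every color-critical $F$ with $\chi(F)>r$, provided that $k$ and $n$ are both sufficiently large.

In this paper we solve the problem for all these graphs and every number of colors.
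With $q$ fixed, put
\[
\pi_s=\frac{q(q-1)\cdots(q-s+1)}{q^s}\qquad(1\leq s\leq q).
\]

\begin{theorem}\label{th:main}
Let $q\geq r\geq 3$, let $F$ be a $(q+1)$-color-critical graph with $h$ edges, and let $k_1=\lceil (h-1)/\pi_r\rceil$.
There is $n_0=n_0(F,r)$ such that for all $n\geq n_0$,
\[
\ex_k(n,F^+)=
\begin{cases}
(h-1)\binom nr & \text{if } h\leq k<k_1,\\[2pt]
k\cdot t_r(n,q) & \text{if } k\geq k_1.
\end{cases}
\]
The only extremal systems are {\rm (i)} in the first range and {\rm (ii)} in the second.
\end{theorem}

For $F=K_\ell$ we have $(h-1)/\pi_r\geq(h-1)/\pi_2=(\ell^2-1)/2$, so Conjecture~\ref{conj} follows.
For example, the threshold for the $3$-uniform expansion of $K_4$ is $k_1=23$.
Note that $n_0$ does not depend on $k$.

Theorem~\ref{th:main} also gives a multicolor version of the clique-counting theorems of Zykov \cite{Zyk} and of Ma and Qiu \cite{MQ}.

\begin{corollary}\label{cor}
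Let $q,r,F,h,n$ be as in Theorem~\ref{th:main}, and let $k\geq h$.
If $G_1,\ldots,G_k$ are graphs on the same $n$ vertices with no multicolored $F$, then the numbers of copies of $K_r$ in these graphs add up to at most $\max\{(h-1)\binom nr,\ k\cdot t_r(n,q)\}$.
This bound is attained.
\end{corollary}

To see this, let $\cH_i$ consist of the $r$-cliques of $G_i$.
A multicolored $F^+$ in these $r$-graphs would give a multicolored $F$ in the graphs.
The bound is attained by $h-1$ complete graphs or by $k$ identical Tur\'an graphs.

Section~\ref{sec:pre} contains notation and tools, and Section~\ref{sec:sketch} outlines the argument.
In Section~\ref{sec:weighted} we solve an extremal problem for cliques in weighted graphs.
We deduce Theorem~\ref{th:main} from it in Section~\ref{sec:exact}, and close with some remarks in Section~\ref{sec:remarks}.

\section{Preliminaries}\label{sec:pre}

\subsection{Terminology}

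Fix integers $q\geq 2$ and $h\geq\binom{q+1}{2}$.
A list of $h$ nonnegative integers is \emph{admissible} if, for every integer $t\geq 0$, at most $t$ of its entries are less than or equal to $t$.
Sets whose sizes form an admissible list have distinct representatives, which can be chosen greedily in increasing order of size.
This is the criterion for multicolored copies used in \cite{KSSV,CKLLS}.
A list stays admissible when an entry is increased, or is replaced by any number that is at least $h$.

A \emph{pair weighting} of a finite set $V$ is a symmetric function $m\colon V\times V\to\mathbb Z_{\geq0}$ with $m(vv)=0$ for all $v$.
A copy of an $h$-edge multigraph $H$ in $V$ is \emph{admissible} if the weights of its edges, repeated according to their multiplicities, form an admissible list.
If there is no such copy, then $m$ is \emph{$H$-free}.
A set is \emph{independent} if all its pairs have weight $0$.

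A \emph{$(q,h)$-pattern} is a loopless multigraph with $q+1$ vertices and $h$ edges in which every two vertices are adjacent, and a distinguished pair, the \emph{unit pair}, has multiplicity $1$.

A pair $uv$, where $u=v$ is allowed, is \emph{heavy} if $m(uv)\geq h$ and \emph{light} otherwise.
We define its \emph{deficit} $d$, its \emph{score} $\varphi$ and its \emph{cost} $\psi$ as follows:
\[
\begin{array}{llll}
uv\text{ heavy:}\quad & d(uv)=0, & \varphi(uv)=\dfrac1{q-1}, & \psi(uv)=0;\\[10pt]
uv\text{ light:} & d(uv)=1-\dfrac{m(uv)}{h-1},\quad & \varphi(uv)=-d(uv),\quad & \psi(uv)=\dfrac{1}{1-d(uv)}=\dfrac{h-1}{m(uv)}.
\end{array}
\]
Thus $|\varphi|\leq 1$, every light pair has cost at least $1$, and pairs of weight $0$ have infinite cost.
For $S\subseteq V$ we write $\varphi(u,S)=\sum_{v\in S}\varphi(uv)$ and $\psi(u,S)=\sum_{v\in S}\psi(uv)$.
Note that $\psi(u,S)<\infty$ implies $u\notin S$.
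Let $\psi(S)$ be the total cost of the $2$-element subsets of $S$.

The function $x/(1-x)$ is increasing and superadditive on $[0,1)$.
Hence nonnegative numbers $d_1,\ldots,d_a$ with $a\geq1$ and sum at most $\Delta<1$ satisfy
\begin{equation}\label{eq:convex}
\sum_{i=1}^a\frac1{1-d_i}\leq a-1+\frac1{1-\Delta}.
\end{equation}

\subsection{Two embedding criteria}

To find an admissible copy of a pattern, one has to keep its large multiplicities away from pairs of small weight.
Embedding problems of this kind are treated in \cite{CKLLS}, and by graph packing theorems in \cite{LMZ}.
We use the cost of a random placement.

\begin{lemma}\label{le:embed}
Let $H$ be a $(q,h)$-pattern.
A pair weighting has an admissible copy of $H$ if one of the following holds.
\begin{itemize}
\item[{\rm (a)}] Some set $S$ of $q+1$ vertices has $\psi(S)\leq\binom{q+1}2-1$.
\item[{\rm (b)}] Some set $S$ of $q-1$ vertices has $\psi(S)\leq\binom{q-1}2$, and there are vertices $u,v$ with $\psi(u,S)=\psi(v,S)=0$ and $m(uv)\geq1$.
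\end{itemize}
\end{lemma}

\begin{proof}
The copies below have no edge of weight $0$, so we only need to check admissibility for $1\leq t\leq h-1$.
For such $t$, an edge of weight at most $t$ has cost at least $(h-1)/t$.

(a) Map $V(H)$ to $S$ by a uniformly random bijection.
The expected total cost of the $h$ edges is $h\psi(S)/\binom{q+1}2\leq h-1$, because $h\geq\binom{q+1}2$.
In a copy of total cost at most $h-1$, at most $t$ edges have weight at most $t$.

(b) Map the unit pair to $uv$, and map the other vertices to $S$ by a uniformly random bijection.
The expected total cost of the edges other than $uv$ is at most the number of edges mapped inside $S$, which is less than $h-1$.
So in some copy, fewer than $t$ of the edges other than $uv$ have weight at most $t$, for every $1\leq t\leq h-1$.
This copy is admissible.
\end{proof}

\subsection{Known results}

For an $n$-vertex graph $G$, let $c_s(G)$ be the probability that $s$ independent uniformly random vertices are pairwise adjacent.
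Thus $G$ has $c_s(G)n^s/s!$ copies of $K_s$.
We use the inequality of Fisher and Ryan in the following form.\footnote{It is often stated with $q$ equal to the clique number. Larger values of $q$ give weaker bounds, since $\binom q{s+1}^s/\binom qs^{s+1}$ increases with $q$.}

\begin{theorem}[\cite{FR}]\label{th:FR}
If $G$ is $K_{q+1}$-free, then $(c_s(G)/\pi_s)^{1/s}$ is non-increasing in $s$ for $1\leq s\leq q$.
\end{theorem}

The \emph{$t$-blow-up} of an edge-labeled complete graph replaces each vertex by $t$ vertices, and each edge by a complete bipartite graph carrying the same label.
The next statement is the standard cleaning consequence of the multicolor Regularity Lemma and the Embedding Lemma.

\begin{lemma}[see \cite{KS}]\label{le:removal}
Let $K$ be a complete graph with edge labels from $\{1,\ldots,k\}$, and let $t\geq1$ and $\varepsilon>0$.
For large $n$, if an $n$-vertex graph with edge labels from $\{1,\ldots,k\}$ contains no $t$-blow-up of $K$, then all its labeled copies of $K$ can be destroyed by deleting at most $\varepsilon n^2$ edges.
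\end{lemma}

\section{Proof sketch of Theorem~\ref{th:main}}\label{sec:sketch}

Give each $r$-set a weight, namely the number of colors containing it.
As usual for expansions \cite{Mub,Pik}, we pass to pairs of large codegree: the weight of a pair is the largest $j$ such that the pair lies in many $r$-sets of weight at least $j$.
Up to a small error, the total weight is then at most the sum, over $j$, of the number of $r$-cliques formed by pairs of weight at least $j$.
After a cleaning step, the pair weighting is $H$-free for a pattern $H$ obtained by contracting color classes of $F$.
This $H$ is a color-reduced multigraph in the sense of \cite{CKLLS}.
The proof has two steps.

\medskip\noindent\textbf{Step I.} We bound this sum of clique counts for $H$-free weightings (Theorem~\ref{th:weighted}).
The basic fact is that the average score of a pair is at most $0$ (Lemma~\ref{le:pairs}).
We apply it in the common neighborhoods of heavy cliques of all orders from $0$ to $r-2$.
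The resulting estimates concern disjoint events, and their sum telescopes to the sharp bound.

\medskip\noindent\textbf{Step II.} The bound of Step I retains the average score as an error term.
So an extremal system has either few heavy pairs or an almost $q$-partite structure.
A minimum degree argument turns these two alternatives into the systems (i) and (ii).

\section{Step I: cliques in weighted graphs}\label{sec:weighted}

For a pair weighting $m$ of an $n$-element set $V$, let $G_j$ be the graph of pairs of weight at least $j$, and put
\[
\Phi(m)=\frac1{n^2}\sum_{u,v\in V}\varphi(uv).
\]

\begin{theorem}\label{th:weighted}
Let $q\geq r\geq2$ and $k\geq h$, let $H$ be a $(q,h)$-pattern, and let $m$ be $H$-free. Then
\[
\sum_{j=1}^kc_r(G_j)\leq\max\{h-1,k\pi_r\}+(h-1)\Phi(m).
\]
\end{theorem}

The following lemma is the key to this theorem, and it also supplies the stability needed in Section~\ref{sec:exact}.
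It is a weighted form of the graph problem of \cite{KSSV}.
We need it for all patterns, so we prove it in full.

\begin{lemma}\label{le:pairs}
Let $q\geq 2$, let $H$ be a $(q,h)$-pattern, and let $m$ be an $H$-free pair weighting of an $n$-element set $V$.
\begin{itemize}
\item[{\rm (a)}] We have $\Phi(m)\leq0$.
\item[{\rm (b)}] For every $\varepsilon>0$ there is $\delta=\delta(\varepsilon,q,h)>0$ such that the following holds for large $n$. If $\Phi(m)\geq-\delta$, then one can delete at most $\varepsilon n$ vertices so that the remaining set has no heavy pair or is a union of $q$ independent sets.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:weighted} (assuming Lemma~\ref{le:pairs})]
A heavy $K_{q+1}$ would carry an admissible copy of $H$, so $G_h$ is $K_{q+1}$-free.
Put $\gamma=c_r(G_h)/\pi_r$.
Since $c_1(G_h)=\pi_1=1$, Theorem~\ref{th:FR} gives $\gamma\leq1$ and
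\begin{equation}\label{eq:FR}
c_s(G_h)\geq\gamma^{s/r}\pi_s\geq\gamma\pi_s\qquad(2\leq s\leq r).
\end{equation}

We count cliques with one missing pair, as in the argument of Moon and Moser \cite{MM}.
Choose $X_1,\ldots,X_r\in V$ and $J\in\{1,\ldots,h-1\}$ independently and uniformly.
For every pair $uv$ we have $\Pr(m(uv)<J)=d(uv)$.
For $1\leq i<s\leq r$, let $E_{s,i}$ be the event that $m(X_iX_s)<J$ and that all other pairs $X_aX_b$ with $1\leq a<b\leq s$ are heavy.
These events are pairwise disjoint, and each of them prevents $X_1,\ldots,X_r$ from forming a clique in $G_J$.
By the definition of the score,
\begin{equation}\label{eq:first}
\Pr(E_{2,1})=\frac{c_2(G_h)}{q-1}-\Phi(m).
\end{equation}

Now let $3\leq s\leq r$.
Delete from $H$ any $s-2$ vertices outside the unit pair.
At least three vertices remain, so we can restore the number of edges to $h$ by raising the multiplicity of a pair other than the unit pair.
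This gives a $(q-s+2,h)$-pattern $H'$.
Let $N$ be the common neighborhood in $G_h$ of a clique of order $s-2$.
An admissible copy of $H'$ in $N$ would extend by this clique to a copy of $H$, whose list is obtained by replacing some entries with numbers that are at least $h$.
So the restriction of $m$ to $N$ is $H'$-free.
Lemma~\ref{le:pairs}(a), with $q-s+2$ in place of $q$, yields
\[
\sum_{u,v\in N}d(uv)\geq\frac{|\{(u,v)\in N^2: uv\text{ is heavy}\}|}{q-s+1}.
\]
Summing over the ordered cliques of order $s-2$ and dividing by $n^s$, we get
\begin{equation}\label{eq:link}
\Pr(E_{s,i})\geq\frac{c_s(G_h)}{q-s+1}\qquad(1\leq i<s).
\end{equation}

We have $(s-1)\pi_s/(q-s+1)=\pi_{s-1}-\pi_s$.
Therefore \eqref{eq:FR}, \eqref{eq:first} and \eqref{eq:link} give
\[
1-\frac1{h-1}\sum_{j=1}^{h-1}c_r(G_j)\geq-\Phi(m)+\gamma\sum_{s=2}^r\frac{(s-1)\pi_s}{q-s+1}=-\Phi(m)+\gamma(1-\pi_r).
\]
For $j\geq h$ we have $c_r(G_j)\leq\gamma\pi_r$. Hence
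\[
\sum_{j=1}^kc_r(G_j)\leq(1-\gamma)(h-1)+\gamma k\pi_r+(h-1)\Phi(m),
\]
and the theorem follows.
\end{proof}

We derive Lemma~\ref{le:pairs} from a version with a minimum degree condition.
Put $D=3q(q-1)(h-1)$ and $\varepsilon_0=1/(3qD)$.

\begin{lemma}\label{le:degree}
Let $q\geq2$, let $H$ be a $(q,h)$-pattern, and let $m$ be an $H$-free pair weighting of $V$ with at least one heavy pair.
Suppose that some probability vector $(x_u)_{u\in V}$ satisfies $\sum_ux_u\varphi(uv)\geq-\varepsilon_0$ for every $v\in V$.
Then there are a $q$-set $Z$ and a union $U$ of at most $q$ independent sets such that
\[
\varphi(u,Z)=0\quad\text{for }u\in U,\qquad\qquad \varphi(u,Z)\leq-1/D\quad\text{for }u\in V\setminus U.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le:pairs} (assuming Lemma~\ref{le:degree})]
(a) Following Motzkin and Straus \cite{MS}, choose a probability vector $x$ that maximizes $\lambda=\sum_{u,v}x_ux_v\varphi(uv)$.
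Then $\sum_ux_u\varphi(uv)=\lambda$ for every $v$ in the support of $x$.
If $\lambda>0$, then the support contains a heavy pair, and Lemma~\ref{le:degree} applied to the support gives $q\lambda=\sum_ux_u\varphi(u,Z)\leq0$.
This is a contradiction, so $\Phi(m)\leq\lambda\leq0$.

(b) Take $\xi>0$ with $4\xi\leq\varepsilon_0$ and $(1+2qD)\xi\leq\varepsilon$, and put $\delta=\xi^2/4$.
Let $L=\{v:\varphi(v,V)<-\xi n\}$.
If $|L|\geq\xi n$, choose $L'\subseteq L$ with $\xi n\leq|L'|\leq\frac32\xi n$. Then
\[
\sum_{u,v\in V\setminus L'}\varphi(uv)\geq-\delta n^2+2\xi n|L'|-|L'|^2>0,
\]
contrary to (a).
So $|L|<\xi n$, and every vertex $v$ of $W=V\setminus L$ has $\varphi(v,W)\geq-2\xi n\geq-\varepsilon_0|W|$.
If $W$ has no heavy pair, we are done.
Otherwise apply Lemma~\ref{le:degree} to $W$ with the uniform vector. We obtain
\[
\frac{|W\setminus U|}{D}\leq-\sum_{y\in Z}\varphi(y,W)\leq2q\xi n,
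\]
so $|V\setminus U|\leq\varepsilon n$.
\end{proof}

It remains to prove Lemma~\ref{le:degree}.
The device of selecting vertices one at a time by averaging comes from \cite{KSSV}.

\begin{proof}[Proof of Lemma~\ref{le:degree}]
Let $S$ be a set of at most $q$ vertices, with coefficients $\alpha_v\in\{1,\frac43,1+\frac1q\}$ for $v\in S$.
Then
\begin{equation}\label{eq:average}
\text{some vertex $u$ satisfies }\sum_{v\in S}\alpha_v\varphi(uv)\geq0.
\end{equation}
Indeed, this sum is always an integer multiple of $1/D$, and its $x$-average over $u$ is at least $-2q\varepsilon_0>-1/D$.

\begin{claim}\label{cl:row}
If $\varphi(u,S)\geq0$ and $u$ forms at most $q-2$ heavy pairs with $S$, then $\psi(u,S)\leq|S|$.
Consequently, for every $S$ with $|S|\leq q-1$ there is a vertex $u$ with $\psi(u,S)\leq|S|$.
\end{claim}

\begin{proof}
Let $u$ form $a$ light pairs and $b$ heavy pairs with $S$.
We may assume $a\geq1$.
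The deficits add up to at most $b/(q-1)<1$, so \eqref{eq:convex} gives
\[
\psi(u,S)\leq a-1+\frac{q-1}{q-1-b}\leq a+b.
\]
The last inequality is equivalent to $b(q-2-b)\geq0$.
For the second assertion, take $u$ with $\varphi(u,S)\geq0$ by \eqref{eq:average}.
Either the first assertion applies, or all pairs from $u$ to $S$ are heavy.
\end{proof}

Start with a heavy pair and add $q-2$ vertices by Claim~\ref{cl:row}.
This gives a $q$-set of cost at most $\binom q2-1$.
Let $Z$ be a $q$-set of minimum cost, and put $\sigma=\binom q2-1-\psi(Z)\geq0$.
Minimality and Claim~\ref{cl:row} give
\begin{equation}\label{eq:minimal}
\psi(y,Z-y)\leq\psi(u,Z-y)\quad\text{and}\quad\psi(y,Z-y)\leq q-1\qquad(y\in Z,\ u\in V).
\end{equation}
Since $m$ is $H$-free, Lemma~\ref{le:embed}(a) gives
\begin{equation}\label{eq:far}
\psi(u,Z)>q+\sigma\qquad(u\in V).
\end{equation}

For $y\in Z$ let $U_y=\{u:\psi(u,Z-y)=0\}$, and let $Q=\{y\in Z:y\in U_y\}$.
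By \eqref{eq:minimal}, the set $U_y$ is empty unless $y\in Q$, and
\begin{equation}\label{eq:costZ}
\psi(Z)\leq\tfrac12(q-|Q|)(q-1).
\end{equation}
Put $U=\bigcup_{y\in Q}U_y$.
By Claim~\ref{cl:row} and \eqref{eq:far}, a vertex $u$ with $\varphi(u,Z)\geq0$ forms at least $q-1$ heavy pairs with $Z$. Hence
\begin{equation}\label{eq:inU}
\varphi(u,Z)\geq0\quad\text{implies}\quad u\in U.
\end{equation}

\begin{claim}\label{cl:Q}
$|Q|\geq2$.
\end{claim}

\begin{proof}
If $q=2$, then $\psi(Z)=0$ and $Q=Z$.
Let $q\geq3$.
By \eqref{eq:average} and \eqref{eq:inU}, the set $Q$ is nonempty.
Suppose that $Q=\{v\}$.
Then \eqref{eq:costZ} gives $\sigma\geq(q-3)/2$, so $\sigma<1$ is possible only for $q\in\{3,4\}$.
Put $\beta=1/q$ if $\sigma\geq1$, and $\beta=1/3$ otherwise.
By \eqref{eq:average}, there is a vertex $u$ with
\begin{equation}\label{eq:tilt}
\varphi(u,Z)+\beta\varphi(uv)\geq0.
\end{equation}

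\noindent\textbf{Case 1.} The pair $uv$ is light.
\smallskip

Here $\varphi(u,Z)\geq0$, so $u\in U_v$ and $\varphi(u,Z-v)=1$.
Now \eqref{eq:tilt} says that $(1+\beta)d(uv)\leq1$.
Thus $\psi(u,Z)=\psi(uv)\leq1+1/\beta$.
This contradicts \eqref{eq:far} if $\sigma\geq1$ or $q=4$.

So $q=3$. Write $Z=\{v,y,y'\}$.
The only light pairs of distinct vertices in $Z\cup\{u\}$ are $uv$ and $yy'$.
We have $m(uv)\geq(h-1)/4$, and $m(yy')\geq(h-1)/2$ by \eqref{eq:minimal}.
One of the three perfect matchings on $V(H)$ has total multiplicity at most $h/3$.
Map it to $\{uv,yy'\}$, sending a pair of multiplicity at most $h/6$ to $uv$.
As $h/6\leq(h-1)/4$ and $h/3\leq(h-1)/2$, this copy of $H$ is admissible, a contradiction.

\medskip\noindent\textbf{Case 2.} The pair $uv$ is heavy.
\smallskip

Let $a$ be the number of light pairs from $u$ to $Z$.
Since $U_y$ is empty for $y\neq v$, we have $2\leq a\leq q-1$.
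By \eqref{eq:tilt}, the deficits of these pairs add up to at most $(q-a+\beta)/(q-1)<1$.
So \eqref{eq:convex} gives
\begin{equation}\label{eq:case2}
\psi(u,Z)\leq a-1+\frac{q-1}{a-1-\beta}.
\end{equation}
If $\sigma\geq1$, then the right side is convex in $a$ and is at most $q+1$ at both $a=2$ and $a=q$.
This contradicts \eqref{eq:far}.
Hence $\sigma<1$, $\beta=1/3$ and $q\in\{3,4\}$.
For $q=4$ and $a=3$, the right side of \eqref{eq:case2} is $19/5$, which again contradicts \eqref{eq:far}.

Thus $a=2$.
Let the two light pairs be $uy$ and $uy'$, where $\theta=d(uy')\leq d(uy)$.
By \eqref{eq:minimal},
\[
\psi(y,Z-y)\leq\psi(u,Z-y)=\frac1{1-\theta}.
\]
If $q=4$, then $2\theta\leq7/9$, so $\psi(y,Z-y)<2$.
Hence the triangle $Z-v$ has at most two light sides.
These have a common vertex, so $\psi(Z)\leq3$ by \eqref{eq:minimal}.
This gives $\sigma\geq2$, a contradiction.
If $q=3$, then $\theta\leq1/3$, $d(uy)\leq2/3-\theta$ and $\psi(Z)=\psi(y,Z-y)$. Therefore
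\[
\psi(Z)+\psi(u,Z)\leq\frac2{1-\theta}+\frac1{1/3+\theta}\leq5,
\]
since the middle expression is convex and takes the values $5$ and $9/2$ at $\theta=0$ and $\theta=1/3$.
So $\psi(u,Z)\leq 5-\psi(Z)=q+\sigma$, contrary to \eqref{eq:far}.
\end{proof}

By Claim~\ref{cl:Q} and \eqref{eq:costZ}, we have $\psi(Z)\leq\binom{q-1}2$.
For each $y\in Q$, Lemma~\ref{le:embed}(b) with $S=Z-y$ now shows that $U_y$ is independent.
As $y\in U_y$, every $u\in U_y$ has $m(uy)=0$, and hence $\varphi(u,Z)=1-1=0$.
For $u\notin U$, the number $\varphi(u,Z)$ is a negative multiple of $1/D$ by \eqref{eq:inU}.
This proves Lemma~\ref{le:degree}.
\end{proof}

\section{Step II: from stability to the exact result}\label{sec:exact}

Let $q\geq r\geq3$, let $F$ be as in Theorem~\ref{th:main}, and fix $k\geq h$.
Choose an edge $zz'$ with $\chi(F-zz')=q$ and $\deg_F(z)\leq\deg_F(z')$.
The graph $F-\{z,z'\}$ has chromatic number at least $q-1\geq 2$, so it has an edge. Hence
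\begin{equation}\label{eq:degz}
\deg_F(z)\leq h/2.
\end{equation}
Let $A_1,\ldots,A_q$ be the classes of a proper coloring of $F-zz'$.
The vertices $z$ and $z'$ lie in the same class, say $A_1$.
Contracting each of the sets $\{z\},A_1-z,A_2,\ldots,A_q$ in $F$ gives a multigraph $H$.
Every two of its vertices are adjacent because $\chi(F)=q+1$, so $H$ is a $(q,h)$-pattern.

Put
\[
f(n)=\max\left\{(h-1)\binom nr,\ k\cdot t_r(n,q)\right\}\qquad\text{and}\qquad\kappa=\max\{h-1,k\pi_r\}.
\]
Averaging over all partitions into $q$ labeled parts shows that $t_r(n,q)>\pi_r\binom nr$ for $n\geq r$.
Also, $t_r(n,q)=(\pi_r+o(1))\binom nr$.
So for large $n$, the first term in $f(n)$ is strictly larger when $k<k_1$, and the second is strictly larger when $k\geq k_1$.
In both cases,
\begin{equation}\label{eq:f}
f(n)=(\kappa+o(1))\frac{n^r}{r!}\qquad\text{and}\qquad f(n)-f(n-1)=(\kappa+o(1))\frac{n^{r-1}}{(r-1)!}.
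\end{equation}

We consider weightings $w$ of the $r$-subsets of an $n$-element set $V$, with values in $\{0,\ldots,k\}$.
The \emph{degree} of a vertex is the total weight of the $r$-sets containing it.
A copy of $F^+$ is \emph{admissible} if the weights of its edges form an admissible list.

\begin{lemma}\label{le:exact}
Let $n$ be sufficiently large.
Suppose that $w$ has no admissible copy of $F^+$, has total weight at least $f(n)$, and has minimum degree at least $f(n)-f(n-1)$.
Then either $w$ is identically $h-1$, or $w$ equals $k$ on a copy of $T_r(n,q)$ and $0$ elsewhere.
\end{lemma}

\begin{proof}
Suppose that there is a sequence of counterexamples with $n\to\infty$.
All asymptotic notation refers to this sequence, and we pass to subsequences when needed.

Let $C=|V(F^+)|$.
For distinct $u,v$, let $m(uv)$ be the largest $j\in\{1,\ldots,k\}$ such that more than $Cn^{r-3}$ of the $r$-sets containing $u$ and $v$ have weight at least $j$.
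Put $m(uv)=0$ if there is no such $j$, or if $u=v$.
Then, for distinct $u,v$,
\begin{equation}\label{eq:exception}
\text{at most $Cn^{r-3}$ sets $e\supseteq\{u,v\}$ have $w(e)>m(uv)$.}
\end{equation}

\begin{claim}\label{cl:expand}
The weighting $m$ is $F$-free.
Moreover, suppose that an $r$-set $e$ meets a copy of $F$ exactly in $z$ and $z'$.
Then the list of this copy, with $m(zz')$ replaced by $w(e)$, is not admissible.
\end{claim}

\begin{proof}
Suppose that either list is admissible, so that its entries are positive.
We enlarge the edges $uv$ of the copy one at a time to $r$-sets of weight at least $m(uv)$, using new vertices each time.
In the second situation we begin by enlarging $zz'$ to $e$.
Each vertex already in use, other than $u$ and $v$, excludes at most $n^{r-3}$ choices.
So the process succeeds, and it gives an admissible copy of $F^+$.
\end{proof}

An admissible copy of $H$ in $m$ is a $K_{q+1}$ with labels from $\{1,\ldots,k\}$, and the $|V(F)|$-blow-up of this labeled clique contains an admissible copy of $F$.
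There are boundedly many such labeled cliques.
By Claim~\ref{cl:expand} and Lemma~\ref{le:removal}, we can make $m$ into an $H$-free weighting $m'$ by changing $o(n^2)$ weights to $0$.
By \eqref{eq:exception}, all but $o(n^r)$ of the $r$-sets $e$ satisfy $w(e)\leq m'(uv)$ for all distinct $u,v\in e$.
Hence Theorem~\ref{th:weighted}, applied to $m'$, gives
\[
f(n)\leq\sum_ew(e)\leq\big(\kappa+(h-1)\Phi(m')+o(1)\big)\frac{n^r}{r!}.
\]
By \eqref{eq:f}, we have $\Phi(m')\geq-o(1)$.
Lemma~\ref{le:pairs}(b) now leaves two possibilities for $m'$, and hence for $m$.

\medskip\noindent\textbf{Case 1.} The weighting $m$ has $o(n^2)$ heavy pairs.
\smallskip

By \eqref{eq:exception}, only $o(n^r)$ of the $r$-sets have weight at least $h$.
The total weight is at least $(h-1)\binom nr$, so all but $o(n^r)$ of them have weight exactly $h-1$.
By \eqref{eq:exception} again, all but $o(n^2)$ pairs have weight at least $h-1$.

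Suppose that some vertex $v$ forms heavy pairs with $\Omega(n)$ vertices.
Among these we can find $|V(F)|$ vertices whose pairs all have weight at least $h-1$, for instance by a random choice.
Placing $z$ at $v$, we obtain a copy of $F$ whose weights are all at least $h-1$, with one of them at least $h$.
This list is admissible, contrary to Claim~\ref{cl:expand}.

So, uniformly in $v$, each vertex $v$ lies in $o(n)$ heavy pairs, and by \eqref{eq:exception} it lies in $o(n^{r-1})$ sets of weight at least $h$.
Its degree is at least $(h-1-o(1))\binom{n-1}{r-1}$ by \eqref{eq:f}.
It follows that $v$ lies in only $o(n^{r-1})$ sets of weight less than $h-1$.
Therefore $m(uv)\geq h-1$ for all but $o(n)$ vertices $u$.

Suppose that $w(e)\geq h$ for some $e$.
Place $z$ and $z'$ in $e$, and choose the other vertices of $F$ greedily outside $e$, so that all edges other than $zz'$ have weight at least $h-1$.
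This contradicts Claim~\ref{cl:expand}.
Hence $w\leq h-1$ everywhere, and the bound on the total weight shows that $w$ is identically $h-1$.

\medskip\noindent\textbf{Case 2.} There is a partition $V=V_1\cup\cdots\cup V_q$ with only $o(n^2)$ pairs of positive weight inside the parts.
\smallskip

Call a set \emph{crossing} if it has at most one vertex in each part.
By \eqref{eq:exception}, only $o(n^r)$ non-crossing $r$-sets have positive weight.
There are at most $t_r(n,q)$ crossing $r$-sets, and the total weight is at least $f(n)$.
It follows that
\begin{equation}\label{eq:klarge}
k\pi_r\geq h-1,
\end{equation}
that there are $t_r(n,q)-o(n^r)$ crossing $r$-sets, and that all but $o(n^r)$ of them have weight $k$.
The equality case of Maclaurin's inequality gives $|V_i|=(1/q+o(1))n$ for all $i$.
By \eqref{eq:exception}, all but $o(n^2)$ crossing pairs have weight $k$.
A random choice of vertices now shows the following.
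\begin{itemize}
\item[$(*)$] Any sets $W_i\subseteq V_i$ $(1\leq i\leq q)$ of size $\Omega(n)$ have subsets of size $|V(F)|$ between which all pairs have weight $k$.
\end{itemize}

Call a vertex $v\in V$ \emph{$i$-typical} if, for each $i'\neq i$, we have $m(uv)=k$ for more than two thirds of the vertices $u\in V_{i'}$.
All but $o(n)$ vertices of $V_i$ are $i$-typical.

\begin{claim}\label{cl:typical}
For every $i$, each $r$-set containing two $i$-typical vertices has weight $0$.
\end{claim}

\begin{proof}
We may assume $i=1$.
Suppose that $w(e)\geq1$ and that $v,v'\in e$ are distinct $1$-typical vertices.
Let $W_1=V_1\setminus e$.
For $2\leq j\leq q$, let $W_j$ consist of the vertices $u\in V_j\setminus e$ with $m(uv)=m(uv')=k$.
Place $z,z'$ at $v,v'$, and use $(*)$ to place $A_j\setminus\{z,z'\}$ in $W_j$ for each $j$.
All edges other than $zz'$ receive weight $k\geq h$, which contradicts Claim~\ref{cl:expand}.
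\end{proof}

\begin{claim}\label{cl:all}
For large $n$, every vertex is $i$-typical for some $i$.
\end{claim}

\begin{proof}
Suppose that, along a subsequence, a vertex $v$ is not $i$-typical for any $i$.
We may assume that all the limits
\[
p_i(j)=\lim\frac{|\{u\in V_i:m(uv)\geq j\}|}{|V_i|}\qquad(1\leq i\leq q,\ 1\leq j\leq k)
\]
exist.
By Claim~\ref{cl:typical} and \eqref{eq:exception}, all but $o(n^{r-1})$ of the $(r-1)$-sets $S$ with $w(S\cup\{v\})>0$ are crossing and satisfy $w(S\cup\{v\})\leq\min_{u\in S}m(uv)$.
On the other hand, \eqref{eq:f} and \eqref{eq:klarge} show that the degree of $v$ is at least $(k-o(1))\binom{q-1}{r-1}(n/q)^{r-1}$. Therefore
\begin{equation}\label{eq:g}
\sum_{j=1}^kg(j)\geq k,\qquad\text{where}\quad g(j)=\binom{q-1}{r-1}^{-1}\sum_{\substack{I\subseteq\{1,\ldots,q\}\\|I|=r-1}}\ \prod_{i\in I}p_i(j).
\end{equation}
Let $a_i$ be the largest $j$ with $p_i(j)>0$, or $0$ if there is none.
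Relabel the parts so that $a_1\leq\cdots\leq a_q$.
Counting the nonzero terms of $g(j)$ gives
\[
g(j)\leq
\begin{cases}
1+\frac{r-1}{q-r+1}&\text{if }j\leq a_1,\\
1&\text{if }a_1<j\leq a_2,\\
1-\frac{r-1}{q-1}&\text{if }j>a_2.
\end{cases}
\]
So \eqref{eq:g} implies $a_1(q-1)\geq(k-a_2)(q-r+1)$.
Using $a_1\leq a_2$, then $\pi_r\leq(q-r+1)/q$, and finally \eqref{eq:klarge}, we obtain
\[
a_2\geq\frac{k(q-r+1)}{2q-r}\geq\frac{qk\pi_r}{2q-r}>\frac{h-1}2.
\]
As $a_2$ is an integer, \eqref{eq:degz} gives $a_2\geq\deg_F(z)$.

Suppose that $a_1\geq1$.
Apply $(*)$ to the sets $W_i=\{u\in V_i:m(uv)\geq a_i\}$, and place $z$ at $v$ and $A_i\setminus\{z\}$ in $W_i$.
The edge $zz'$ has weight at least $1$, the other edges at $z$ have weight at least $\deg_F(z)$, and all remaining edges have weight $k\geq h$.
This copy of $F$ is admissible, a contradiction.

Thus $a_1=0$, and $g(j)\leq1$ for all $j$.
By \eqref{eq:g}, we have $g(k)=1$, which forces $p_2(k)=\cdots=p_q(k)=1$.
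So $v$ is $1$-typical for large $n$, contrary to its choice.
\end{proof}

Assign each vertex to an index $i$ for which it is $i$-typical.
By Claim~\ref{cl:typical}, the weighting $w$ is supported on the complete $q$-partite $r$-graph defined by this assignment.
For large $n$, the unique largest such $r$-graph is $T_r(n,q)$.
The total weight is at least $k\cdot t_r(n,q)$, so $w$ equals $k$ on a copy of $T_r(n,q)$ and $0$ elsewhere.

In both cases $w$ is not a counterexample, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The systems (i) and (ii) give $\ex_k(n,F^+)\geq f(n)$.
Note that $k_1\geq h$, since $\pi_r<1$.

First let $h\leq k\leq k_1$.
Consider a system with no multicolored $F^+$ and at least $f(n)$ edges in total, and let $w(e)$ be the number of colors containing $e$.
Then $w$ has no admissible copy of $F^+$.
As long as the current vertex set, of size $n'$ say, has a vertex of degree less than $f(n')-f(n'-1)$, delete such a vertex.
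When $n'$ vertices remain, their total weight is at least $f(n')+n-n'$ and at most $k(n')^r$.
So the process ends at some $n'$ that tends to infinity with $n$.
By Lemma~\ref{le:exact}, the final total weight is at most $f(n')$.
Hence $n'=n$, the total weight is exactly $f(n)$, and $w$ has one of the two forms in the lemma.
The comparison preceding \eqref{eq:f} shows that the first form occurs for $k<k_1$ and the second for $k=k_1$.

In the second form, the system is clearly (ii).
In the first form, every $r$-set lies in exactly $h-1$ colors.
By Hall's theorem, the $h$ edges of any copy of $F^+$ must then all lie in the same set of colors.
Since $F$ has two disjoint edges, any two disjoint $r$-sets belong to a common copy of $F^+$.
Moreover, any two $r$-sets are both disjoint from a third.
So all $r$-sets lie in the same $h-1$ colors, and the system is (i).

Only finitely many values of $k$ have been used, so one $n_0(F,r)$ serves for all of them.
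Now let $k>k_1$ and $n\geq n_0$.
Any $k_1$ of the colors have at most $k_1t_r(n,q)$ edges in total, and averaging gives $\sum_i|\cH_i|\leq k\cdot t_r(n,q)$.
If equality holds, then every $k_1$ of the colors are equal to a common copy of $T_r(n,q)$.
As $k_1\geq2$, the system is (ii).
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Color-criticality is necessary in Theorem~\ref{th:main}, for the same reason as in the graph case \cite{CKLLS}.
Suppose that $\chi(F)=q+1>r$ and that $F$ is not color-critical.
Then every copy of $F^+$ has at least two edges outside a given copy of $T_r(n,q)$.
So one complete color together with $k-1$ identical copies of $T_r(n,q)$ contains no multicolored $F^+$.
For fixed $k\geq k_1$, this system exceeds both (i) and (ii) by $\Omega(n^r)$ edges.
It would be interesting to find the asymptotic value of $\ex_k(n,F^+)$ for these graphs.

The results of Section~\ref{sec:weighted} hold for $r=2$ as well, where they concern the graph problem of \cite{KSSV}.
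Theorem~\ref{th:weighted} is valid for every number of vertices.
Our bound on $n_0$ is nevertheless poor, because Lemma~\ref{le:removal} relies on regularity, and we do not know the true order of $n_0$.

Zhao, Wang and Zhou \cite{ZWZ} also posed a companion conjecture on $r$-graphs that avoid both an expanded clique and a matching of given size.
We have not treated that problem here.

\begin{thebibliography}{99}

\bibitem{CKLLS} D. Chakraborti, J. Kim, H. Lee, H. Liu and J. Seo, On a rainbow extremal problem for color-critical graphs, \emph{Random Structures Algorithms} 64 (2024), 460--489.

\bibitem{CGZ} X. Cheng, D. Gerbner and Y. Zhang, Multicolor hypergraph Tur\'an problems, arXiv:2611.40048.

\bibitem{FR} D. C. Fisher and J. Ryan, Bounds on the number of complete subgraphs, \emph{Discrete Math.} 103 (1992), 313--320.

\bibitem{KSSV} P. Keevash, M. Saks, B. Sudakov and J. Verstra\"ete, Multicolour Tur\'an problems, \emph{Adv. in Appl. Math.} 33 (2004), 238--262.

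\bibitem{KS} J. Koml\'os and M. Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in: \emph{Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~2}, J\'anos Bolyai Math. Soc., 1996, 295--352.

\bibitem{LMZ} X. Li, J. Ma and Z. Zheng, On the multicolor Tur\'an conjecture for color-critical graphs, arXiv preprint, 2024.

\bibitem{MQ} J. Ma and Y. Qiu, Some sharp results on the generalized Tur\'an numbers, \emph{European J. Combin.} 84 (2020), 103026.

\bibitem{MM} J. W. Moon and L. Moser, On a problem of Tur\'an, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 7 (1962), 283--286.

\bibitem{MS} T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem{Mub} D. Mubayi, A hypergraph extension of Tur\'an's theorem, \emph{J. Combin. Theory Ser. B} 96 (2006), 122--134.

\bibitem{MV} D. Mubayi and J. Verstra\"ete, A survey of Tur\'an problems for expansions, in: \emph{Recent Trends in Combinatorics}, Springer, 2016, 117--143.

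\bibitem{Pik} O. Pikhurko, Exact computation of the hypergraph Tur\'an function for expanded complete 2-graphs, \emph{J. Combin. Theory Ser. B} 103 (2013), 220--225.

\bibitem{Sim} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in: \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, Academic Press, 1968, 279--319.

\bibitem{ZWZ} X. Zhao, Y. Wang and J. Zhou, Hypergraph extensions of the Alon--Frankl Theorem and rainbow Tur\'an problems, arXiv:2605.01768.

\bibitem{Zyk} A. A. Zykov, On some properties of linear complexes, \emph{Mat. Sbornik N.S.} 24(66) (1949), 163--188.

\end{thebibliography}

\end{document}
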